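# A short proof of the Bruggeman–Fraczek–Mayer theorems on zeros of the Selberg zeta function of Γ₀(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruggeman, Fraczek and Mayer described the curves traced by the zeros of the Selberg zeta function of $\Gamma_0(4)$ as a character tends to the trivial one. Their proof rests on the joint meromorphic continuation of Eisenstein and Poincaré families in the character and the spectral parameter. We derive their five theorems from one Fredholm boundary problem and one lemma about a scalar equation.

## 1. Introduction

The group $\Gamma_0(4)$ is free on $Tz=z+1$ and $Sz=z/(1-4z)$. Write $e(x)=e^{2\pi ix}$, and let $\chi_\alpha$ be the character with $\chi_\alpha(T)=e(\alpha)$ and $\chi_\alpha(S)=1$. Let $Z(\alpha,s)$ be its Selberg zeta function. Throughout,
$$s=\tfrac12+\nu,\qquad \lambda=\tfrac14-\nu^2,\qquad L=-\log(\pi\alpha).$$

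This family was studied by Selberg [Se] and by Phillips and Sarnak [PS], and numerically by Fraczek [Fr]. The most precise results I know on its zeros near the critical line as $\alpha\downarrow0$ are Theorems 1.1–1.5 of Bruggeman, Fraczek and Mayer [BFM]. I know of no proof of them other than the original one. They correspond to the five parts of the theorem below.

Put
$$Y_+(\nu)=\pi^{2\nu}(2^{1+2\nu}-1)\frac{\zeta(-2\nu)}{\zeta(2\nu)},\qquad Y_-(\nu)=\frac{Y_+(\nu)}{2^{1-2\nu}-1}.$$
For $t\ge0$ write $Y_+(it)=e^{M(t)+iA(t)}$ and $Y_-(it)=e^{i\varphi(t)}$, where $M,A,\varphi$ are real, continuous and zero at $0$. Another branch of $A$ would only shift the index $k$ below.

Let $\iota z=\bar z/(2\bar z-1)$. Call $u$ *even* ($+$) or *odd* ($-$) if $u\circ\iota=\pm u$. Let $\Sigma_\pm$ be the discrete set of $t\ge0$ for which $\frac14+t^2$ is the eigenvalue of a cusp form with parity $\pm$ and trivial character.

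**Theorem.**

**(1)** For each $k\ge1$ there is a real-analytic $\tau_k:(0,1)\to(0,\infty)$ with $Z(\alpha,\frac12+i\tau_k(\alpha))=0$. As $\alpha\downarrow0$,
$$\tau_k(\alpha)=\frac{\pi k}{-\log(\pi^2\alpha/4)}+O\Big(\frac{k^3}{L^4}\Big).$$

**(2)** Let $I\subset(0,\infty)$ be a compact interval disjoint from $\Sigma_-$. There is an integer $n_I$, and for all large $k$ a function $a_k:I\to(0,1)$ with $\tau_k(a_k(t))=t$, such that uniformly on $I$
$$a_k(t)=\frac1\pi\exp\Big(\frac{\varphi(t)+2\pi n_I-2\pi k}{2t}\Big)\big(1+O(e^{-2\pi k/t})\big).$$

**(3)** There are $\varepsilon_1,\varepsilon_2,\varepsilon_3>0$ such that the zeros of $Z$ with $0<\alpha\le\varepsilon_1$, $\frac12-\varepsilon_2\le\operatorname{Re}s<\frac12$ and $0<\operatorname{Im}s\le\varepsilon_3$ are exactly the points of real-analytic curves
$$t\mapsto(\alpha_k(t),\sigma_k(t)+it),\qquad 0<t\le\varepsilon_3,\quad k\ge1.$$
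Each $\alpha_k$ increases strictly from $0$. As $\alpha\downarrow0$, its inverse $t_k$ satisfies
$$t_k(\alpha)=\frac{\pi k}{|\log\pi^2\alpha|}+O\Big(\frac{k^3}{L^4}\Big),\qquad 
\sigma_k(t_k(\alpha))=\frac12-\frac{2(\pi k\log2)^2}{|\log\pi^2\alpha|^3}+O\Big(\frac{k^3}{L^4}\Big).$$

**(4)** Let $I\subset(0,\infty)$ be a bounded interval whose closure is disjoint from $\Sigma_+$. For all large $k$ there is a real-analytic curve of zeros $t\mapsto(\alpha_k(t),\sigma_k(t)+it)$, $t\in I$, such that uniformly on $I$
$$\alpha_k(t)=\frac1\pi e^{A(t)/2t-\pi k/t}\big(1+O(k^{-1})\big),\qquad \frac12-\sigma_k(t)=\frac{tM(t)}{2\pi k}+O(k^{-2}).$$

**(5)** In (4), suppose that $t_*=\pi\ell/\log2$ is an interior point of $I$, for an integer $\ell\ge1$. For large $k$, the $k$-th curve is tangent to the critical line at a point $\frac12+i(t_*+\delta_k)$. For some real $\eta_2$,
$$\delta_k=\frac1{\pi^2}e^{A(t_*)/t_*-2\pi k/t_*}\big(\eta_2+O(ke^{-2\pi k/t_*})\big).$$

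The estimates in (1) and (3) are uniform for $k\le cL$, with a fixed $c>0$.

**Relation to the statements in [BFM].** The error terms in (1) and (2) improve the original $O(k^2/L^3)$ and $O(e^{-\pi k/t})$. The integer $k_I$ of [BFM] is $2n_I$. Our intervals need avoid unperturbed cusp forms of only one parity.

In two places I follow what is proved in [BFM] rather than its literal wording.

- In (4), the hypothesis is placed on the closure of $I$. Their Lemma 2.6 also requires this.
- In (5), they print the last factor as $\eta_2(1+O(1/k))$. Our formula implies this if $\eta_2\neq0$. If $\eta_2=0$, their proof also gives only an additive error.

**What is new.** The contribution is the proof. It replaces the main steps of [BFM] as follows.

| In [BFM] | Here |
|---|---|
| Continuation of two vector-valued families by [Br, Theorem 10.2.1], and comparison of their $3\times3$ matrices (§§3.5–3.6) | One scalar function, defined by inverting an explicit Fredholm operator |
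| Analysis of their singularities, with a third family at $s=\frac12$ (§3.7) | Injectivity at $\alpha=0$, by Green's formula |
| Evenness in $\alpha$ from Fourier coefficients of Poincaré series (§3.8) | The substitution $z\mapsto-\bar z$ |
| Separate constructions of eigenvalue curves, low resonances and high resonances (§§2.3–2.4) | Lemma 3 |

The parity splitting, the form of equation (3.3), the use of indeterminacy points in (2), and the use of a zero curve in (5) come from [BFM]. No result of [BFM] or [Br] is used. Truncation of constant terms is due to Lax and Phillips [LP] and Colin de Verdière [CV], and it also underlies [Br]. Removing the character by a gauge factor is standard; see [PS]. Levitin and Strohmaier [LS] use a related matching on horocycles to compute scattering matrices.

## 2. Zeros and waves

Let $\Delta=-y^2(\partial_x^2+\partial_y^2)$ and $d\mu=y^{-2}dx\,dy$. Write $W(f,g)=fg'-f'g$ for the Wronskian.

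We use the standard theory of Eisenstein series for a fixed unitary character [He]. In particular, they satisfy the usual functional equation and have no poles in $\operatorname{Re}s\ge\frac12$ outside $(\frac12,1]$. We also use three classical facts, all of which are inputs in [BFM] too.

**(F1)** [He, Chapter X, Theorem 5.3]. For $\operatorname{Im}s>0$, one has $Z(\alpha,s)=0$ exactly in two cases: $\operatorname{Re}s=\frac12$ and $s(1-s)$ is the eigenvalue of a cusp form; or $\operatorname{Re}s<\frac12$ and the scattering determinant vanishes at $1-s$.

For $0<\alpha<1$, only the cusp $0$ carries an Eisenstein series $E_\alpha(z,s)$. Its constant term is $y^s+D_\alpha(s)y^{1-s}$, and $D_\alpha$ is the scattering determinant.

**(F2)** [Hu1]. For $\alpha=0$, the scattering matrix of the cusps $\infty,0,\frac12$ has diagonal entries $2^{-2\nu}\rho(\nu)$ and off-diagonal entries $(1-2^{-2\nu})\rho(\nu)$, where
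$$\rho(\nu)=\frac{\Gamma(\nu)}{\Gamma(-\nu)\,Y_+(\nu)}.$$

**(F3)** [Hu2, p. 250]. For $\alpha=0$ there is no cusp form with eigenvalue $\frac14$. Thus $0\notin\Sigma_\pm$.

### The geometry

One checks that $\iota T\iota=TS$ and $\iota S\iota=S^{-1}$. Hence composition with $\iota$ preserves $\chi_\alpha$-automorphy, and the automorphic functions of parity $\pm$ are those satisfying
$$u\circ T=e(\alpha)u,\qquad u\circ\iota=\pm u. \tag{2.1}$$
A fundamental domain for $\langle T,\iota\rangle$ is
$$F=\{z:\ |x|\le\tfrac12,\ |z-\tfrac12|\ge\tfrac12,\ |z+\tfrac12|\ge\tfrac12\}.$$
Its vertical sides are paired by $T$. Its two arcs are fixed by the reflections $\iota$ and $T^{-1}\iota T$.

Outside a compact set, $F$ consists of two cusp zones. One is $C_\infty=\{|x|\le\frac12,\ y>1\}$. The other is $C_0=\{|x|\le\frac14,\ y>1\}$ in the coordinate $x+iy=-1/(4z)$, which we always use there. In this coordinate, automorphic functions have period $1$ and $\iota$ acts by $x\mapsto-\frac12-x$. So $C_0$ is half a period wide, and odd functions have zero constant term at $0$. The third cusp is $\frac12=\iota\infty$.

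### Waves

Let $\alpha\in(-1,1)$. A *wave* for $(\alpha,\nu)$ is a solution of $\Delta u=\lambda u$ satisfying (2.1) and
$$u=f(y)e(\alpha x)+\cdots\ \text{ in }C_\infty,\qquad u=b\,y^{1/2-\nu}+\cdots\ \text{ in }C_0.$$
Here $b\in\mathbb C$, and the dots denote the sum of the other Fourier terms. We require that sum to be square-integrable, so it decays exponentially. No growth condition is imposed on $f$, which solves
$$f''=(4\pi^2\alpha^2-\lambda y^{-2})f. \tag{2.2}$$

**Lemma 1.** *Let $0<\alpha<1$ and $\operatorname{Im}\nu>0$. Then $Z(\alpha,\frac12+\nu)=0$ if and only if there is a nonzero wave, even or odd, whose $f$ is a multiple of $\sqrt y\,K_\nu(2\pi\alpha y)$. In that case $\operatorname{Re}\nu\le0$, with equality if the wave is odd.*

*Proof.* Such a wave $u$ decays at $\infty$ and $\frac12$. If $\nu=it$, Green's formula for $u$ and $\bar u$ gives $t|b|^2=0$. So $u$ is a cusp form, and (F1) applies.

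If $\operatorname{Re}\nu\ne0$, then $\lambda$ is not real, so every square-integrable solution vanishes. Hence $b\neq0$, the wave is even, and $\operatorname{Re}\nu<0$. The function $u-bE_\alpha(\cdot,1-s)$ has constant term $-bD_\alpha(1-s)y^s$. It is square-integrable and therefore zero. So $D_\alpha(1-s)=0$, and (F1) applies again.

Conversely, at a zero of $Z$, take the cusp form or the series $E_\alpha(\cdot,1-s)$ supplied by (F1). One of its even and odd parts is nonzero and is the required wave. ∎

## 3. Reduction to a scalar equation

Equation (2.2) has the solutions $m_{\pm\nu}$, where
$$m_\nu(y)=(\pi\alpha)^{-\nu}\sqrt y\,I_\nu(2\pi\alpha y)=y^{1/2+\nu}\sum_{j\ge0}\frac{(\pi\alpha y)^{2j}}{j!\,\Gamma(j+1+\nu)}.$$
The series is entire in $(\alpha,\nu)$ and even in $\alpha$.

We work with complex parameters $|\alpha|<\alpha_0$ and $|\operatorname{Re}\nu|<\frac12$, where $\alpha_0$ is small. Then $m_{-\nu}(1)\neq0$, so $r=m_{-\nu}'(1)/m_{-\nu}(1)$ is holomorphic. Fix a parity.

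### A Fredholm operator

Choose a smooth real function $\omega(y)$ equal to $0$ for $y\le\frac14$ and to $1$ for $y\ge\frac12$. Put $\psi=x\,\omega(y)$ on $F$, and extend it by $\psi\circ T=\psi+1$ and $\psi\circ\iota=\psi$. The extension is locally Lipschitz. It equals $x$ on $C_\infty$ and vanishes on $C_0$. Multiplication by $e(-\alpha\psi)$ removes the character from (2.1).

Let $V$ be the Hilbert space of $T$-invariant functions $v\in H^1_{\rm loc}$ of the given parity such that
$$\|v\|^2=\int_F|\nabla v|^2dx\,dy+\int_F|v|^2d\mu<\infty,$$
and such that the constant terms of $v$ in $C_\infty$ and $C_0$ do not depend on $y$. Call these constants $v_\infty$ and $v_0$. Let $\tilde v$ be $v$ with these constants subtracted in their respective zones.

Fourier expansion gives $\int|\tilde v|^2dx\le(2\pi)^{-2}\int|v_x|^2dx$ on each horocycle in either zone. This has two consequences.

- The map $v\mapsto\tilde v\nabla\psi$ is bounded from $V$ to $L^2(F,dx\,dy)$.
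- The part of $\int|\tilde v|^2d\mu$ above height $H$ is $O(H^{-2}\|v\|^2)$. By Rellich's theorem, the maps $v\mapsto\tilde v$ and $v\mapsto v$ are compact from $V$ to $L^2(F,d\mu)$.

Put $\nabla_\alpha v=\nabla v+2\pi i\alpha\,\tilde v\nabla\psi$. Define an operator $Q=Q(\alpha,\nu)$ on $V$ by
$$\langle Qv,w\rangle=\int_F\nabla_\alpha v\cdot\overline{\nabla_{\bar\alpha}w}\,dx\,dy-\lambda\int_F\tilde v\,\overline{\tilde w}\,d\mu-r\,v_\infty\bar w_\infty-\tfrac12(\tfrac12-\nu)v_0\bar w_0.$$
It is holomorphic in $(\alpha,\nu)$. By the two consequences above, it is the sum of the identity, an operator of norm $O(|\alpha|)$ independent of $\nu$, and a compact operator. For small $\alpha_0$ it is therefore Fredholm of index zero. Call $(\alpha,\nu)$ *regular* if $Q$ is invertible. This is an open condition.

### Its solutions are the waves

Let $\alpha$ be real and $(v,c)\in V\times\mathbb C$. Let $f$ solve (2.2) with
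$$f(1)=v_\infty,\qquad f'(1)=rv_\infty+c. \tag{3.1}$$
Replace the constant terms $v_\infty,v_0$ of $v$ in the two zones by $f(y)$ and $v_0y^{1/2-\nu}$. Multiply by $e(\alpha\psi)$, and extend from $F$ by (2.1). This gives a function $u\in H^1_{\rm loc}$. Every wave arises in this way from exactly one pair $(v,c)$. We claim that $u$ is a wave if and only if
$$\langle Qv,w\rangle=c\,\bar w_\infty\qquad\text{for all }w\in V. \tag{3.2}$$

To see this, take an $H^1$ test function $\phi$ satisfying (2.1), with compact support in $F$. Let $p(y),q(y)$ be the constant terms of $e(-\alpha\psi)\phi$ in $C_\infty,C_0$. Replacing them by their values at $y=1$ gives an element $w\in V$. Cutting off $\tilde w$ at large height shows that such elements are dense in $V$.

Now split the weak form of $\Delta u=\lambda u$ using orthogonality of Fourier terms. The term $f$ contributes
$$\int_1^\infty\big(f'\bar p'+(4\pi^2\alpha^2-\lambda y^{-2})f\bar p\big)\,dy=-f'(1)\bar w_\infty.$$
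In the same way, the constant term in the half-period $C_0$ contributes $-\frac12(\frac12-\nu)v_0\bar w_0$. What remains is the two integrals in the definition of $Q$. Thus
$$\int_F\nabla u\cdot\nabla\bar\phi\,dx\,dy-\lambda\int_Fu\bar\phi\,d\mu=\langle Qv,w\rangle-c\,\bar w_\infty.$$
The claim follows by elliptic regularity.

### The functions R and b

By (3.1), $W(m_{-\nu},f)=c\,m_{-\nu}(1)$. At any regular point, solve (3.2) with $c=1/m_{-\nu}(1)$, define $f$ by (3.1), and put
$$R(\alpha,\nu)=W(m_\nu,f),\qquad b(\alpha,\nu)=v_0.$$
Both functions are holomorphic on the regular set. Since $W(m_{-\nu},f)=1$, we have $R(\alpha,0)=1$. For real $\alpha$, the waves are exactly the multiples of this normalized wave.

For $\nu\notin\mathbb Z$, the function $\sqrt y\,K_\nu(2\pi\alpha y)$ is a nonzero multiple of $m_{-\nu}-(\pi\alpha)^{2\nu}m_\nu$. Take the Wronskian with $f$. We find that, **at a regular point with $\alpha>0$ and $\operatorname{Im}\nu>0$, a wave of the given parity as in Lemma 1 exists if and only if**
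$$(\pi\alpha)^{2\nu}R(\alpha,\nu)=1. \tag{3.3}$$

**Lemma 2.**

*(a) If $t\ge0$ and $t\notin\Sigma_\pm$, then $(0,it)$ is regular.*

*(b) Near such a point, $R$ and $b$ are even in $\alpha$, and $R(0,\nu)=1/Y_\pm(\nu)$. For even parity,*
$$b(0,\nu)=\nu^{-1}\Gamma(1-\nu)\rho(\nu)(1-2^{-2\nu}).$$

*(c) Let $\alpha$ be real, let $(\alpha,\nu)$ and $(\alpha,-\bar\nu)$ be regular, and suppose $b(\alpha,\nu)=0$. Then $b(\alpha,-\bar\nu)=0$. If also $\nu\in i\mathbb R$, then $|R(\alpha,\nu)|=1$.*

*Proof.* (a) It suffices to show that $Q(0,it)$ is injective. A kernel element gives a wave $u$ with $c=0$. Its constant terms at all three cusps are multiples of $y^{1/2-it}$.

Let $E^\xi$ be the untwisted Eisenstein series of a cusp $\xi$. By (F2), the scattering matrix at $\nu=0$ is minus the identity, so $E^\xi(\cdot,\frac12)=0$ by the functional equation. Hence $E^\xi(\cdot,\frac12+\nu)/(2\nu)$ is holomorphic at $\nu=it$, even when $t=0$. The Wronskian of $y^{1/2-\nu}$ with its constant term is $1$ at $\xi$ and $0$ at the other cusps.

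Green's formula for this function and $u$ now shows that the constant term of $u$ at $\xi$ vanishes. So $u$ is a cusp form of parity $\pm$, and $u=0$.

(b) If $u$ is the normalized wave for a real $\alpha$, then $u(-\bar z)$ is a wave for $-\alpha$ with the same $f$ and $b$. Its parity is unchanged, because $z\mapsto-\bar z$ conjugates $\iota$ to $T^{-1}\iota T$. Evenness follows, first for real $\alpha$ and then by holomorphy.

For $\alpha=0$ and $\nu\ne0$, the function $E^\infty\pm E^\infty\circ\iota$ is a wave. By (F2), it has
$$f=y^{1/2+\nu}+\gamma y^{1/2-\nu},\qquad\gamma=\rho(\nu)\big(2^{-2\nu}\pm(1-2^{-2\nu})\big).$$
It is normalized by the factor $\Gamma(1-\nu)/(2\nu)$. This gives
$$R(0,\nu)=-\gamma\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}=\frac1{Y_\pm(\nu)},$$
and the stated value of $b$.

(c) The function $\overline{u(-\bar z)}$ has eigenvalue $\bar\lambda$ and zero constant term at $0$. It is thus a nonzero wave for $(\alpha,-\bar\nu)$, with $\bar f$ in place of $f$. This proves the first claim.

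If $\nu=it$, this wave is a multiple of $u$. So $f$ is a constant times a real function. Since $\overline{m_{it}}=m_{-it}$, we get $|W(m_{it},f)|=|W(m_{-it},f)|=1$. ∎

## 4. Solving the scalar equation

Let $J\subset[0,\infty)$ be a compact interval disjoint from $\Sigma_\pm$. By Lemma 2, $R$ is holomorphic and nonzero near $\{0\}\times iJ$. There we can write
$$R=e^{-2\nu h},$$
with $h$ holomorphic and even in $\alpha$. If $0\in J$, this uses $R(\alpha,0)=1$. We choose the branch for which $2it\,h(0,it)$ is $M(t)+iA(t)$ in the even case and $i\varphi(t)$ in the odd case.

Equation (3.3) becomes
$$\nu\,\big(L+h(\alpha,\nu)\big)=\pi ik,\qquad k\in\mathbb Z. \tag{4.1}$$
Let $D$ be the closed $\delta$-neighbourhood of $iJ$. We consider $(\alpha,\nu)\in(0,\varepsilon]\times D$, taking first $\delta$ and then $\varepsilon$ small. These points are regular, and $h$ and its first derivatives are bounded there. Every solution satisfies
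$$\nu=\frac{\pi ik}{L}\big(1+O(L^{-1})\big). \tag{4.2}$$
In particular, $\operatorname{Im}\nu>0$ exactly when $k\ge1$. All implied constants below are independent of $k$.

**Lemma 3.** *There is a constant $C$ with the following property. For $k\ge1$ and $t\in J$ with $0<t\le k/C$, equation (4.1) has exactly one solution $(\alpha_k(t),\nu_k(t))\in(0,\varepsilon]\times D$ with $\operatorname{Im}\nu=t$. It is real-analytic in $t$, and*
$$\alpha_k'(t)>0,\qquad L=\pi k/t+O(1).$$

*Proof.* Fix $\alpha$. The map $\nu\mapsto(\pi ik-\nu h)/L$ has derivative $O(1/L)$ on the convex set $D$. Its values lie within $O(1/L)$ of $\pi ik/L$. So it has at most one fixed point in $D$. If $\operatorname{dist}(\pi k/L,J)\le\delta/2$, it contracts $D$ into its interior, and there is exactly one.

This fixed point is real-analytic in $L$ by the implicit function theorem. Differentiating (4.1) gives
$$\frac{d\nu}{dL}=-\frac{\nu(1-\alpha\,\partial_\alpha h)}{L+h+\nu\,\partial_\nu h}=-\frac{\pi ik}{L^2}\big(1+O(L^{-1})\big).$$
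Thus $\operatorname{Im}\nu$ has negative derivative.

By (4.2), every solution has $|\pi k/\operatorname{Im}\nu-L|<c_0$ for a constant $c_0$. So $\operatorname{Im}\nu=t$ requires $|L-\pi k/t|\le c_0$. If $C$ is large, then $\alpha\le\varepsilon$ and $|\pi k/L-t|\le\delta/2$ throughout this interval of $L$. The fixed point therefore exists throughout, and $\operatorname{Im}\nu-t$ has opposite signs at the two ends. It has exactly one zero. The inverse function theorem finishes the proof. ∎

Put $\sigma_k=\frac12+\operatorname{Re}\nu_k$. By Lemma 1 and (3.3), the curves of Lemma 3 consist of zeros of $Z$.

## 5. Proof of the theorem

### Part (1) for small α, and part (3)

By (F3) we may take $J=[0,t_0]$ with $t_0>0$ small. Choose $\varepsilon_3\le\min(t_0,1/C)$. For either parity, Lemma 3 gives a curve on $(0,\varepsilon_3]$ for every $k\ge1$. The function $\alpha_k$ increases from $0$. Its inverse is real-analytic and is defined whenever $k\le cL$, for a small constant $c$.

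On these curves $\alpha=O(1/L)=O(|\nu|)$. By evenness, $h(\alpha,\nu)=h(0,\nu)+O(|\nu|^2)$. Expanding $\log Y_\pm$, with $\zeta'(0)/\zeta(0)=\log2\pi$, we obtain
$$h=\begin{cases}\log(4/\pi)+O(|\nu|^2)&\text{(odd)},\\ -\log\pi-2(\log2)^2\nu+O(|\nu|^2)&\text{(even)}.\end{cases}$$

In the odd case, $\nu$ is purely imaginary by Lemma 1. Write $\nu=i\tau_k(\alpha)$. Equation (4.1) reads
$$\tau_k\,\big(L+\log(4/\pi)\big)=\pi k+O(k^3/L^3).$$
This proves (1) on an initial interval of $\alpha$, which is Theorem 1.1 of [BFM]. We extend $\tau_k$ to $(0,1)$ below.

In the even case put $L'=L-\log\pi=|\log\pi^2\alpha|$. Then
$$\nu L'=\pi ik+2(\log2)^2\nu^2+O(k^3/L^3).$$
This first gives $\nu=\pi ik/L'+O(k^2/L^3)$. Substituting back gives
$$\nu=\frac{\pi ik}{L'}-\frac{2(\pi k\log2)^2}{L'^3}+O\Big(\frac{k^3}{L^4}\Big),$$
which contains both formulas in (3).

The imaginary part of $\pi ik/\nu=L+h$ is
$$\frac{\pi k\operatorname{Re}\nu}{|\nu|^2}=-2(\log2)^2t+O(t^2).$$
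So $\sigma_k<\frac12$ on all the even curves once $\varepsilon_3$ is small.

Take $\varepsilon_1=\varepsilon$ and $\varepsilon_2=\delta$. By Lemma 1, any zero in the region of (3) comes from an even wave. It therefore solves (4.1) for some $k\ge1$. By uniqueness in Lemma 3, it lies on the $k$-th curve. ∎

### Part (4)

Take even parity and $J=\bar I$. Lemma 3 gives the curves for all large $k$, with $L=\pi k/t+O(1)$. In particular $1/L=O(1/k)$. By (4.2), $\operatorname{Re}\nu=O(t/L)$. Hence
$$|\nu|^2=t^2\big(1+O(L^{-2})\big),\qquad h(\alpha,\nu)=\frac{A(t)-iM(t)}{2t}+O(L^{-1}).$$
The real and imaginary parts of $L+h=\pi k(t+i\operatorname{Re}\nu)/|\nu|^2$ now give
$$L=\frac{\pi k}{t}-\frac{A(t)}{2t}+O(k^{-1}),\qquad \operatorname{Re}\nu=-\frac{tM(t)}{2\pi k}+O(k^{-2}).$$
These are the required formulas. ∎

### Part (5)

By Lemma 2(b), $b(0,\cdot)$ has a simple zero at $it_*$. So the zeros of $b$ near $(0,it_*)$ form a single holomorphic curve $\nu=i(t_*+\eta(\alpha))$, with $\eta(0)=0$. By Lemma 2(b) and (c), $\eta$ is even and is real for real $\alpha$. Thus $\eta(\alpha)=\eta_2\alpha^2+O(\alpha^4)$ with $\eta_2$ real.

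For real $\alpha$ we have $|R|=1$ on this curve, by Lemma 2(c), so $h$ is real there. The continuous real function $(t_*+\eta(\alpha))(L+h)$ tends to $+\infty$ as $\alpha\downarrow0$. For each large $k$ it therefore equals $\pi k$ at some small $\alpha$. Put $\delta_k=\eta(\alpha)$ for this $\alpha$.

By uniqueness in Lemma 3, this point lies on the $k$-th curve, so $\sigma_k(t_*+\delta_k)=\frac12$. It is a point of tangency, because $\sigma_k\le\frac12$ everywhere by Lemma 1.

At this point $\alpha$ is exponentially small in $k$, by (4). Also $\delta_k=O(\alpha^2)$ and $h=A(t_*)/(2t_*)+O(\alpha^2)$. So (4.1) gives
$$\log\pi\alpha=\frac{A(t_*)}{2t_*}-\frac{\pi k}{t_*}+O(k\alpha^2).$$
Inserting this into $\delta_k=\alpha^2(\eta_2+O(\alpha^2))$ proves (5). ∎

### Extension of the eigenvalue curves to (0,1)

We use the Rellich–Kato theorem [Ka, Chapter VII, Theorem 3.9 and Remark 4.22]. It says that the eigenvalues of a self-adjoint holomorphic family of type (B), with compact resolvent, are given on the whole real parameter interval by countably many real-analytic functions. Here type (B) means that the family comes from closed sectorial forms with a fixed domain that depend holomorphically on the parameter.

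For $0<\alpha<1$, write odd automorphic functions as $u=e(\alpha\psi)v$. The odd Laplacian then has the form
$$\int_F|\nabla v+2\pi i\alpha\,v\nabla\psi|^2dx\,dy,$$
which is polynomial in $\alpha$. On each horocycle in $C_\infty$,
$$\int|v_x+2\pi i\alpha v|^2dx\ge4\pi^2\min(\alpha,1-\alpha)^2\int|v|^2dx.$$
So the squared form norm is equivalent, locally uniformly in $\alpha$, to $\|v\|^2+\int_{C_\infty}|v|^2dx\,dy$. The family is therefore of type (B). Odd functions have no constant term in $C_0$, so the tail estimate of §3 shows that the resolvent is compact.

Let $\lambda_j(\alpha)$ be the analytic eigenvalue branches on $(0,1)$. Odd functions vanish on the arcs of $F$. Hardy's strict inequality $\int|u_y|^2dy>\frac14\int|u|^2y^{-2}dy$ on vertical lines then gives $\lambda_j>\frac14$.

For each small $\alpha$, the number $\frac14+\tau_k(\alpha)^2$ is one of the $\lambda_j(\alpha)$. One index $j$ works for uncountably many $\alpha$, and hence for all small $\alpha$ by analyticity. So $(\lambda_j-\frac14)^{1/2}$ extends $\tau_k$ to $(0,1)$. The eigenfunctions are cusp forms, so (F1) completes the proof of (1). ∎

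### Part (2)

Take odd parity. We must follow $\tau_k$ past the points of $\Sigma_-$ that lie below $I$.

First, $R$ is meromorphic near every point $(0,it)$ with $t\ge0$. Indeed, choose a finite-rank operator $K$ such that $Q+K$ is invertible near that point. Let $d$ be the determinant of $1-K(Q+K)^{-1}$ on the range of $K$. The regular points are those with $d\ne0$, and $dQ^{-1}$ is holomorphic by Cramer's rule. Moreover $d\not\equiv0$ by Lemma 2(a). So $d$ does not vanish on any open subset of $\mathbb R\times i\mathbb R$.

The indeterminacy points of a meromorphic function of two variables form a discrete set. Put $t_1=\max I$. For small $\varepsilon'$, the function $R(\alpha,it)$ is then continuous, with values in the Riemann sphere, on
$$P=(0,\varepsilon']\times[0,t_1].$$
The regular points are dense in $P$. Since $b=0$ for odd parity, Lemma 2(c) gives $|R|=1$ at these points. Hence $R$ is holomorphic and of modulus one at every point of $P$.

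Write $R(\alpha,it)=e^{-i\theta(\alpha,t)}$, with $\theta$ real-analytic on $P$ and $\theta(\alpha,0)=0$. Near $(0,0)$ we have $\theta=2th$. By Lemma 2(b), there is an integer $n_I$ such that
$$\theta(\alpha,t)=\varphi(t)+2\pi n_I+O(\alpha^2)\qquad\text{uniformly for }t\in I. \tag{5.1}$$

By (4.1), the identity
$$2tL+\theta(\alpha,t)=2\pi k \tag{5.2}$$
holds on the graph $t=\tau_k(\alpha)$ for small $\alpha$. By analyticity it holds as long as the graph stays in $P$. Its left side is bounded on the edge $\alpha=\varepsilon'$. So for large $k$, the graph reaches the top edge $t=t_1$ first, and on the way it takes every value $t\in I$. Let $a_k(t)$ be the first $\alpha$ at which it takes the value $t$.

By (5.1) and (5.2),
$$2t\log\pi a_k(t)=\varphi(t)+2\pi n_I-2\pi k+O\big(a_k(t)^2\big).$$
This first gives $a_k(t)=O(e^{-\pi k/t})$, and then the formula in (2). ∎

## References

[BFM] R. Bruggeman, M. Fraczek, D. Mayer, *Perturbation of zeros of the Selberg zeta-function for $\Gamma_0(4)$*, Exp. Math. 22 (2013), 217–242. Numbering follows arXiv:1201.2324.

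[Br] R. Bruggeman, *Families of Automorphic Forms*, Birkhäuser, 1994.

[CV] Y. Colin de Verdière, *Pseudo-laplaciens II*, Ann. Inst. Fourier 33 (1983), no. 2, 87–113.

[Fr] M. Fraczek, *Selberg Zeta Functions and Transfer Operators*, Lecture Notes in Math. 2139, Springer, 2017.

[He] D. Hejhal, *The Selberg Trace Formula for $\mathrm{PSL}(2,\mathbb R)$*, Vol. 2, Lecture Notes in Math. 1001, Springer, 1983.

[Hu1] M. Huxley, *Scattering matrices for congruence subgroups*, in Modular Forms (Durham, 1983), Horwood, 1984, 141–156.

[Hu2] M. Huxley, *Introduction to Kloostermania*, Banach Center Publ. 17 (1985), 217–306.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[LP] P. Lax, R. Phillips, *Scattering Theory for Automorphic Functions*, Ann. of Math. Studies 87, Princeton, 1976.

[LS] M. Levitin, A. Strohmaier, *Computations of eigenvalues and resonances on perturbed hyperbolic surfaces with cusps*, Int. Math. Res. Not. 2021, no. 6, 4003–4050.

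[PS] R. Phillips, P. Sarnak, *Cusp forms for character varieties*, Geom. Funct. Anal. 4 (1994), 93–118.

[Se] A. Selberg, *Remarks on the distribution of poles of Eisenstein series*, in Festschrift in Honor of I. I. Piatetski-Shapiro, Part II, Weizmann, 1990, 251–278.
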